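\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Short Proofs of the Limit Theorems for Restricted Integer Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p_A(n)$ count the partitions of $n$ whose parts lie in a set $A$, and let $p(n)$ count all partitions of $n$. Answering a question of Nathanson, Cohen Antonir and Shapira showed that, among sets $A$ of lower density $\alpha$, the supremum of $\liminf \log p_A(n)/\log p(\alpha n)$ is asymptotic to $\frac{\sqrt6}{\pi}\log(1/\alpha)$ as $\alpha\to0$. We give a short proof of this theorem. The lower bound comes from one explicit family of partitions, and the upper bound from one evaluation of Euler's product. The proof also shows that the supremum is
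$$
\frac{\sqrt6}{\pi}\Big(\log(1/\alpha)-\log\log(1/\alpha)+O(1)\Big)\;.
$$
We include a short proof of their companion theorem on upper density.
\end{abstract}

\section{Introduction}\label{sec:intro}

Given a set $A$ of positive integers, let $p_A(n)$ be the number of multisets of elements of $A$ with sum $n$. When every positive integer is allowed, this is the partition function $p(n)$, for which Hardy and Ramanujan \cite{HR} proved\footnote{All logarithms are natural, and $\log 0=-\infty$. We write $p(x)$ for $p(\lfloor x\rfloor)$ and $[n]$ for $\{1,\ldots,n\}$.}
\begin{equation}\label{eq:HR}
\log p(n)\sim \pi\sqrt{2n/3}\;.
\end{equation}
Erd\H{o}s \cite{Erdos} found that, on this logarithmic scale, $p_A$ detects the density of $A$: a set with $\gcd(A)=1$ has density $\alpha>0$ precisely when $\log p_A(n)\sim\log p(\alpha n)$. Nathanson \cite{Nat} gave a complete proof and also considered sets that have no density. He showed that if $\gcd(A)=1$ and $A$ has lower density $\alpha>0$ and upper density $\beta$, then
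\[
\liminf_{n\to\infty}\frac{\log p_A(n)}{\log p(\alpha n)}\geq1
\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac{\log p_A(n)}{\log p(\beta n)}\leq1\;,
\]
and he asked whether equality must hold.

Cohen Antonir and Shapira \cite{CS} proved that it can fail in both places, and found the extremal behaviour for small densities. The purpose of this note is to simplify their proofs. For upper density, their result \cite[Theorem 1.2]{CS} is that the extremal value tends to $\sqrt6\log2/\pi$ as $\beta\to0$. We prove it in the following form.

\begin{theorem}[Cohen Antonir and Shapira \cite{CS}]\label{thm:upper}
Let $0<\beta<1$. Some set $A$ of upper density $\beta$ with $\gcd(A)=1$ satisfies
\begin{equation}\label{eq:U1}
\limsup_{n\to\infty}\frac{\log p_A(n)}{\log p(\beta n)}\leq\frac{\sqrt6\log2}{\pi\sqrt{1-\beta}}\;,
\end{equation}
while every set $A$ of upper density $\beta$ satisfies
\begin{equation}\label{eq:U2}
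\limsup_{n\to\infty}\frac{\log p_A(n)}{\log p(\beta n)}\geq\frac{\sqrt6\log2}{\pi}\;.
\end{equation}
\end{theorem}

Their main result \cite[Theorem 1.3]{CS} concerns lower density. It consists of the two assertions of the next theorem, with right-hand sides $(1- o(1))\frac{\sqrt6}{\pi}\log(1/\alpha)$ and $(1+o(1))\frac{\sqrt6}{\pi}\log(1/\alpha)$ respectively, as $\alpha\to0$. Our argument gives explicit bounds for every $\alpha$.

\begin{theorem}\label{thm:lower}
Let $0<\alpha<1$, and define $\lambda>0$ by $\lambda e^{\lambda}=1/\alpha$. Some set $A$ of lower density $\alpha$ with $\gcd(A)=1$ satisfies
\begin{equation}\label{eq:L1}
\liminf_{n\to\infty}\frac{\log p_A(n)}{\log p(\alpha n)}\geq\frac{\sqrt6}{\pi}(\lambda-8)\;,
\end{equation}
while every set $A$ of lower density $\alpha$ satisfies
\begin{equation}\label{eq:L2}
\liminf_{n\to\infty}\frac{\log p_A(n)}{\log p(\alpha n)}\leq\frac{\sqrt6}{\pi}(\lambda+3)\;.
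\end{equation}
\end{theorem}

Since $\lambda+\log\lambda=\log(1/\alpha)$, we have
\[
\lambda=\log(1/\alpha)-\log\log(1/\alpha)+o(1)\qquad\text{as }\alpha\to0\;.
\]
Thus Theorem \ref{thm:lower} contains the main theorem of \cite{CS}. It also identifies the second-order term, which the proof in \cite{CS} leaves inside an error of size $O(\log\log(1/\alpha))$.

\paragraph{Proof and paper overview:}
Section \ref{sec:lower} proves Theorem \ref{thm:lower}, and Section \ref{sec:upper} proves Theorem \ref{thm:upper}. The only result we quote is \eqref{eq:HR}, which serves to replace $\log p(\alpha n)$ by $\frac{\pi}{\sqrt6}\cdot2\sqrt{\alpha n}$.

Most of the work in \cite{CS} goes into the lower bound corresponding to \eqref{eq:L1}. The set used there is a union of long intervals separated by gaps of the form $(\alpha n,n)$, and ours has the same shape. The analysis in \cite{CS} treats three ranges of the integer being partitioned. In the hardest range it proves, and then combines, estimates of the type obtained by Szekeres \cite{Sz} for partitions without large parts and by Dixmier and Nicolas \cite{DN} for partitions without small parts.

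We need neither the three ranges nor these estimates. We build a partition from $d$ independent choices with $q$ options each. Below a gap, a choice is the \emph{multiplicity} of a given part. Once the parts below the gap run out, a choice is the \emph{size} of a new part above it. This gives exactly $q^d$ partitions. If there are $s$ choices of the first kind and $r$ of the second, the extra cost of crossing the gap is at most $rs/\alpha\leq d^2/(4\alpha)$, wherever the gap lies.

For \eqref{eq:U1} and \eqref{eq:L2} we bound a coefficient of the generating function by its value at a real point. This is a classical device; see \cite[Section 14.7]{Apostol} and \cite{Nat}. Choosing multiplicities independently is likewise a familiar way to bound $p(n)$ from below. From \cite{CS} we keep the shapes of both extremal sets, the padding of partitions with ones, the use of the AM--GM inequality to balance the two sides of a gap, and the idea of proving \eqref{eq:L2} by splitting $A$ at $n$ and partitioning $\alpha n^2$. The proof of \eqref{eq:U2} is their pigeonhole argument, with one set of parts in place of two.

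\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

We begin with the set for \eqref{eq:L1}. For $i\geq1$, let $I_i$ consist of the $i!$ smallest integers greater than $(i-1)!/\alpha$, and put
\begin{equation}\label{eq:A}
A=\{1\}\cup I_1\cup I_2\cup\cdots\;.
\end{equation}
Then $\gcd(A)=1$, and no $I_i$ contains $1$. The $j$th element of $I_i$ is at most $(i-1)!/\alpha+j$. In particular, for $i\geq1/(1-\alpha)$ we have $\max I_i\leq i!/\alpha$, so $I_i$ ends before $I_{i+1}$ begins.

The ratio $|A\cap[n]|/n$ rises along the intervals and falls along the gaps between them. Its lower limit is therefore attained along $n_i=\lfloor i!/\alpha\rfloor$, the last integer before $I_{i+1}$. For large $i$,
\[
i!\leq|A\cap[n_i]|\leq\max I_i\leq i!+(i-1)!/\alpha\;,
\]
so $|A\cap[n_i]|\sim i!\sim\alpha n_i$. Hence $A$ has lower density $\alpha$.

\begin{lemma}\label{lem:count}
Let $A$ be the set \eqref{eq:A} and fix a positive integer $q$. For every sufficiently large integer $d$ and every integer $m\geq\left(\frac1{4\alpha}+2q\right)d^2$, we have $p_A(m)\geq q^d$.
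\end{lemma}

\begin{proof}
Define $i$ by $i!\leq qd<(i+1)!$. As $d$ is large, we may assume that $i\geq1/(1-\alpha)$ and $i\geq q/\alpha$. Then $I_i$ and $I_{i+1}$ are disjoint, and $(i-1)!/\alpha\leq qd/(\alpha i)\leq d$. Put $s=\min\{d,i!\}$ and $r=d-s$. Either $r=0$ or $s=i!$, so
\begin{equation}\label{eq:amgm}
r\cdot i!=rs\leq d^2/4\;.
\end{equation}
Form a multiset of elements of $A$ as follows.
\begin{itemize}
\item Give each of the first $s$ elements of $I_i$ a multiplicity from $\{0,\ldots,q-1\}$. These elements are at most $d+s\leq2d$.
\item Split the first $qr$ elements of $I_{i+1}$ into $r$ consecutive groups of size $q$, and take one element from each group. These elements exist because $qr\leq qd<(i+1)!$, and they are at most $i!/\alpha+qd$.
\end{itemize}
This produces $q^{s+r}=q^d$ different multisets, none containing $1$. By \eqref{eq:amgm}, each has sum at most
\[
2qds+r\left(\frac{i!}{\alpha}+qd\right)\leq2qd^2+\frac{d^2}{4\alpha}\leq m\;.
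\]
Adding ones turns them into $q^d$ different partitions of $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}, inequality \eqref{eq:L1}]
Take $q=\lceil e^\lambda\rceil$. Then $q\leq2e^\lambda=2/(\alpha\lambda)$, and hence
\[
\frac1{4\alpha}+2q\leq\frac{1+16/\lambda}{4\alpha}\leq\frac{(1+8/\lambda)^2}{4\alpha}\;.
\]
For every large $m$, Lemma \ref{lem:count} therefore applies with $d=\lfloor2\sqrt{\alpha m}/(1+8/\lambda)\rfloor$ and gives $\log p_A(m)\geq\lambda d$. Thus
\[
\liminf_{m\to\infty}\frac{\log p_A(m)}{2\sqrt{\alpha m}}\geq\frac{\lambda}{1+8/\lambda}\geq\lambda-8\;,
\]
which is \eqref{eq:L1} in view of \eqref{eq:HR}.
\end{proof}

For the upper bound, let $A$ be any set of positive integers and let $t>0$. Keeping one term of the sum in Euler's identity $\sum_{m\geq0}p_A(m)e^{-tm}=\prod_{a\in A}(1-e^{-ta})^{-1}$ gives
\begin{equation}\label{eq:euler}
\log p_A(m)\leq tm+\sum_{a\in A}g(ta)\;,\qquad\text{where}\quad g(x)=\log\left(1+\frac1{e^x-1}\right)\;.
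\end{equation}
For $x>0$ we have both $g(x)\leq\log(1+1/x)$ and $g(x)\leq1/(e^x-1)$. We use the first bound for small parts and the second for large ones.

\begin{lemma}\label{lem:split}
If $|A\cap[n]|=k\geq1$, then for every positive integer $m$ and every $t>0$,
\[
\log p_A(m)\leq tm+k+k\log\left(1+\frac1{tk}\right)+\frac1{t(e^{tn}-1)}\;.
\]
\end{lemma}

\begin{proof}
The $j$th smallest element of $A$ is at least $j$, and $k!\geq(k/e)^k$. Hence
\[
\sum_{a\in A\cap[n]}g(ta)\leq\log\prod_{j=1}^k\frac{j+1/t}{j}\leq\log\frac{(k+1/t)^k}{k!}\leq k+k\log\left(1+\frac1{tk}\right)\;.
\]
The other elements of $A$ contribute to \eqref{eq:euler} at most
\[
\sum_{a>n}\frac{e^{-ta}}{1-e^{-ta}}\leq\frac1{1-e^{-tn}}\int_n^\infty e^{-tx}\,dx=\frac1{t(e^{tn}-1)}\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}, inequality \eqref{eq:L2}]
Let $n\to\infty$ along a sequence on which $k=|A\cap[n]|\sim\alpha n$. Apply Lemma \ref{lem:split} with $m=\lfloor\alpha n^2\rfloor$ and $t=\lambda/n$, and divide by $\sqrt{\alpha m}\sim\alpha n$. Since $1/(\alpha\lambda)=e^\lambda$, we get
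\[
\liminf_{m\to\infty}\frac{\log p_A(m)}{\sqrt{\alpha m}}\leq\lambda+1+\log(1+e^\lambda)+\frac{e^\lambda}{e^\lambda-1}\;.
\]
The logarithm on the right is at most $\lambda+1$. The last term is at most $1+1/\lambda\leq3$, because $\lambda e^\lambda>1$ forces $\lambda>1/2$. So the right-hand side is at most $2\lambda+5<2(\lambda+3)$, and \eqref{eq:L2} follows from \eqref{eq:HR}.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

We first prove the bound that holds for all sets, and then give the construction.

\begin{proof}[Proof of Theorem \ref{thm:upper}, inequality \eqref{eq:U2}]
Let $n\to\infty$ along a sequence on which $k=|A\cap[n]|\sim\beta n$. There are $\binom{2k-1}{k}\geq4^k/(4k+2)$ multisets of $k$ elements of $A\cap[n]$, and their sums lie between $k$ and $kn$. So some $m$ with $k\leq m\leq kn$ satisfies
\[
\log p_A(m)\geq\log\frac{4^k}{(4k+2)kn}=(2\log2-o(1))k\;.
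\]
Here $m\to\infty$ and $\sqrt{\beta m}\leq\sqrt{\beta kn}\sim k$. Together with \eqref{eq:HR}, this gives \eqref{eq:U2}.
\end{proof}

For the construction we need one more bound on the function $g$ from \eqref{eq:euler}. It takes the place of the entropy estimate in \cite[Lemma 3.2]{CS}, and rests on a similar concavity argument.

\begin{lemma}\label{lem:g}
For every $x>0$ we have $g(x)\leq(\log2)^2/x$.
\end{lemma}

\begin{proof}
With $u=e^{-x}$, we have $xg(x)=f(u)$, where $f(u)=\log u\cdot\log(1-u)$. As $f(u)=f(1-u)$ and $f(1/2)=(\log2)^2$, it suffices to show that $f$ increases on $(0,1/2)$. The function
\[
h(u)=u(1-u)f'(u)=(1-u)\log(1-u)-u\log u
\]
tends to $0$ at both ends of this interval, and $h''(u)=\frac1{1-u}-\frac1u<0$ inside it. Hence $h$, and with it $f'$, is positive there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}, inequality \eqref{eq:U1}]
Put $N_0=2$ and $N_{i+1}=N_i^4$. Let $J_i$ consist of the $\lfloor\beta N_i\rfloor$ largest elements of $[N_i]$, and let $A=\bigcup_iJ_i$. This set contains consecutive integers, so $\gcd(A)=1$. Its upper density is attained along the right endpoints $N_i$, where $|A\cap[N_i]|=\beta N_i+O(N_{i-1})$, so it equals $\beta$. Every element of $J_i$ exceeds $(1-\beta)N_i$, and therefore
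\[
\sum_{a\in J_i}\frac1a\leq\gamma\;,\qquad\text{where}\quad\gamma=\frac{\beta}{1-\beta}\;.
\]

Given a large $m$, take the least $i$ with $N_i>m^{1/3}$. The intervals before $J_i$ contain at most $m^{1/3}$ integers in total. Those after $J_i$ lie beyond $(1-\beta)m^{4/3}>m$. Apply \eqref{eq:euler} to $A\cap[m]$, using Lemma \ref{lem:g} on $J_i$ and the bound $g(ta)\leq\log(1+1/t)$ on the earlier intervals. With $t=\sqrt{\gamma/m}\,\log2$, this yields
\[
\log p_A(m)\leq tm+\frac{\gamma(\log2)^2}{t}+m^{1/3}\log\left(1+\frac1t\right)=(2\log2+o(1))\sqrt{\gamma m}\;.
\]
By \eqref{eq:HR}, this is \eqref{eq:U1}.
\end{proof}

\end{document}
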